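\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[a4paper]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{proposition}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem,style=definition]{example}
\declaretheorem[numberlike=theorem,style=definition]{remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mod}{\mathrm{Mod}}

\title{A short proof of the exact curve counting formula\\ on the once-punctured torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the formula of Baroni, Fisac and Liu that counts the curves of a fixed type and word length on the once-punctured torus. The proof also bounds the number of terms in the formula linearly in the length of the curve.
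\end{abstract}

\section{Introduction}

Fix a torus $T$ with one puncture and a basis $\{a,b\}$ of the free group $\pi_1(T)$, and write $A=a^{-1}$, $B=b^{-1}$. By a \emph{curve} we mean an unoriented closed curve up to free homotopy or, equivalently, a cyclically reduced cyclic word up to inversion. Its \emph{word length} $\ell$ is its number of letters. A curve is \emph{essential} unless it is trivial or a power of the loop around the puncture. The mapping class group $\Mod(T)$ permutes the essential curves. For integers $P,Q\geq1$ and $n$, put
\[
\varphi_{P,Q}(n)=\#\{(x,y)\in\ZZ_{\geq1}^2\mid Px+Qy=n,\ \gcd(x,y)=1\}.
\]
The purpose of this note is to give a new proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $\gamma$ be an essential curve. Put $m=2$ if the stabilizer of $\gamma$ in $\Mod(T)$ contains a non-trivial element of finite order, and $m=4$ if it does not. Then there are integers $N,L_0\geq1$, and integers $P_i,Q_i\geq1$ and $K_i\geq0$ for $1\leq i\leq N$, such that
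\[
\#\{\alpha\in\Mod(T)\cdot\gamma\mid\ell(\alpha)=L\}
=m\left(\sum_{i=1}^N\varphi_{P_i,Q_i}(L-4K_i)+C(L)\right)
\]
for every integer $L\geq L_0$. Here $C$ is an explicit integer-valued periodic function, of period at most $\prod_i\operatorname{lcm}(P_i,Q_i)$, with $|C(L)|\leq N$. One can take $N\leq4\ell(\gamma)$.
\end{theorem}

With $|C(L)|\leq2N$ and without the bound on $N$, this is due to Baroni, Fisac and Liu \cite[Theorem~1.1]{BFL}.

We use only the following classical facts (see \cite{Nielsen} and \cite[Section~2.2]{FM}). The loop around the puncture is $abAB$. The action on homology identifies $\Mod(T)$ with $\SL_2(\ZZ)$, and a matrix acts on curves through any automorphism of $\pi_1(T)$ that induces it. Finally, $\SL_2(\ZZ)$ is generated by the first two of the elements
\[
\lambda=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}:
\begin{array}{l}a\mapsto a\\ b\mapsto ba,\end{array}\qquad
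\rho=\begin{psmallmatrix}1&0\\1&1\end{psmallmatrix}:
\begin{array}{l}a\mapsto ab\\ b\mapsto b,\end{array}\qquad
\sigma=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}:
\begin{array}{l}a\mapsto b\\ b\mapsto A.\end{array}
\]
Let $M$ be the monoid generated by the twists $\lambda$ and $\rho$. We call the set of curves $M\alpha$ the \emph{tree} with \emph{root} $\alpha$.

All coefficients in Theorem~\ref{thm:main} will be read off directly from reduced words. Call the letters $a,b$ positive and $A,B$ negative. A \emph{sign change} is a pair of cyclically adjacent letters of opposite signs. Between each letter $a^{\pm1}$ of a curve and the cyclically next one (possibly itself) lies a power of $b$, which may be empty. We call it a \emph{$b$-gap}; a curve with no letter $a^{\pm1}$ has no $b$-gaps. Shown together with its two bounding letters, a $b$-gap is of one of three kinds.
\begin{center}
\begin{tabular}{llc}
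\toprule
kind & form & sign changes\\
\midrule
\emph{plain} & $ab^na$ or $AB^nA$, \ $n\geq0$ & $0$\\
\emph{U-turn} & $ab^nA$ or $Ab^na$, \ $n\neq0$ & $1$\\
\emph{defect} & $aB^na$ or $Ab^nA$, \ $n\geq1$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
The bounding letters do not belong to the gap, whose length is $|n|$. Exchanging $a$ and $b$ defines the $a$-gaps and their kinds. To a curve we attach the following integers:
\begin{itemize}
\item $P$ is the number of $b$-gaps, and $Q$ the number of $a$-gaps, that are not U-turns;
\item $d_a$ and $d_b$ are the numbers of $a$-defects and $b$-defects, and $d=d_a+d_b$;
\item $2k$ is the number of sign changes, which is even, and $K=k-d$.
\end{itemize}
A curve is \emph{stable} if it is essential, all its defects have length one, and $d_ad_b=0$. It is \emph{strictly stable} if in addition $P,Q\geq1$. The proof has three steps. The first is that twisting soon makes a curve stable.

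\begin{restatable}{proposition}{finitecover}\label{prop:cover}
If $\alpha$ is essential, then $M\alpha$ is the union of a finite set and of at least one, and at most $\ell(\alpha)$, trees with strictly stable roots.
\end{restatable}

The second step removes the overlaps and passes to the whole orbit.

\begin{restatable}{proposition}{forest}\label{prop:forest}
The orbit of an essential curve $\gamma$ contains a set $\mathcal R$ of strictly stable curves, with $\sigma^2\mathcal R=\mathcal R$ and $1\leq\#\mathcal R\leq4\ell(\gamma)$, such that:
\begin{enumerate}
\item the trees $M\beta$, for $\beta\in\mathcal R$, are pairwise disjoint;
\item if $X$ is their union, then all but finitely many curves in the orbit lie in exactly one of $X$ and $\sigma X$.
\end{enumerate}
\end{restatable}

The third step is the count in one tree. A bracket $[\,\cdot\,]$ equals $1$ if the condition inside it holds and $0$ if not.

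\begin{restatable}{theorem}{onetree}\label{thm:tree}
Let $\beta$ be strictly stable, with integers $P,Q,K,d_b,d$ as above. Put $D=P$ if $d_b=0$, and $D=Q$ otherwise. For every $L\geq\ell(\beta)$,
\[
\#\{\alpha\in M\beta\mid\ell(\alpha)=L\}=\varphi_{P,Q}(L-4K)+C_\beta(L),
\]
where
\[
C_\beta(L)=\bigl[L\equiv\ell(\beta)\bmod D\bigr]-\bigl[L\equiv\ell(\beta)-2d\bmod D\bigr].
\]
\end{restatable}

Section~\ref{sec:stability} proves the two propositions, and Section~\ref{sec:counting} the two theorems.

\subsection*{Related work}

Asymptotic counts of curves of a fixed type are due to McShane and Rivin \cite{MR} and to Mirzakhani \cite{Mir08,Mir16} for hyperbolic length, and to Erlandsson, Parlier and Souto \cite{EPS} for word length. Chas \cite{Chas} found exact counts for several orbits on $T$ and conjectured a general formula in terms of Euler's totient function. This led to \cite{BFL}, which contains the only earlier proof of the general formula that we know.

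We use no result of \cite{BFL}, but we owe the overall plan to it. That plan is to factor $\SL_2(\ZZ)$ as in Lemma~\ref{lem:factor} below, cover the orbit by trees on which length grows predictably, and count coprime pairs in each tree, correcting along its boundary. Two things are done differently here.

First, stability in \cite{BFL} means that a word can be rewritten as a product of commutators and monotone words. It is reached through a rewriting system, after which the cancellations against the commutators have to be analysed. Our notion is a different one, visible on the reduced word, and no rewriting takes place. The shift $4K$ comes from counting sign changes. Second, the factor $m$ is obtained in \cite{BFL} from the list of possible stabilizers, Whitehead's peak reduction, and a case analysis. We apply the classical ping-pong argument to the curves themselves, and need none of these.

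Following a twist by counting short subwords is a standard technique; see Cooper and Rowland \cite{CR} for rank two. It is also well known that positive automorphisms do not increase the number of sign changes; see for instance \cite{Jullian}. The binary tree of coprime pairs in Section~\ref{sec:counting} is the one described in \cite{CW}.

\subsection*{Statement on AI}

This note was written by an AI system. None of its proofs depends on a machine computation.

\section{Stability}\label{sec:stability}

Exchanging $a$ and $b$ interchanges $\lambda$ with $\rho$, $P$ with $Q$, and $d_a$ with $d_b$, and it preserves $\ell$ and $k$. This is what we mean below by \emph{symmetry}. We start by expressing the length in terms of the other integers.

\begin{lemma}\label{lem:length}
Every essential curve satisfies $\ell=P+Q+4K+2d$ and $P+Q\geq1$.
\end{lemma}

\begin{proof}
Let $t$ be the number of U-turns among the $b$-gaps. Counting sign changes gap by gap gives $2k=t+2d_b$; for a power of $b$, both sides vanish. There are as many letters $a^{\pm1}$ as $b$-gaps, namely $P+t=P+2k-2d_b$. By symmetry there are $Q+2k-2d_a$ letters $b^{\pm1}$. The total is $P+Q+4k-2d=P+Q+4K+2d$.

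If $P=Q=0$, every gap is a U-turn. Then no gap is empty, so the letters $a^{\pm1}$ and $b^{\pm1}$ alternate, and each letter is the inverse of the letter two places before it. Such a curve is a power of $abAB$, which is not essential.
\end{proof}

The twist $\rho$ inserts a $b$ after each $a$ and a $B$ before each $A$. Comparing with the three forms of a $b$-gap, we get the following rule.
\begin{quote}
$(\ast)$\quad Among the $b$-gaps, $\rho$ lengthens each plain gap by one, leaves each U-turn unchanged, and shortens each defect by one.
\end{quote}
A defect of length one becomes an empty plain gap. Since the U-turns do not change, the resulting word is cyclically reduced. In particular, we may identify the letters $a^{\pm1}$ of $\alpha$ with those of $\rho\alpha$.

We also need the effect of $\rho$ on the $a$-defects. Call a letter \emph{isolated} if both of its neighbours have the sign opposite to its own. The isolated letters are exactly the defects of length one.

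\begin{lemma}\label{lem:isolated}
Every letter in an $a$-defect of $\rho\alpha$ is isolated in $\alpha$. If $\alpha$ has no $b$-defects, then every isolated letter $a^{\pm1}$ of $\alpha$ remains isolated in $\rho\alpha$.
\end{lemma}

\begin{proof}
Inverting the word if necessary, assume that the letter is $a$. If it is not isolated in $\alpha$, it has a positive neighbour. The $b$-gap on that side is then plain, or a U-turn made of letters $b$. By $(\ast)$, its neighbour on that side in $\rho\alpha$ is $b$, so it does not lie in a defect $Ba^nB$.

If the letter is isolated, neither adjacent $b$-gap is plain. In the absence of $b$-defects both are U-turns, and $\rho$ leaves them unchanged.
\end{proof}

\begin{lemma}\label{lem:linear}
If $\alpha$ is stable, then so are $\rho\alpha$ and $\lambda\alpha$, and the integers $(P,Q,K,d_a,d_b)$ of $\alpha$ become
\[
(P,\,P+Q,\,K,\,d_a,\,0)\ \text{ for }\rho\alpha,\qquad
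(P+Q,\,Q,\,K,\,0,\,d_b)\ \text{ for }\lambda\alpha .
\]
Moreover, $K\geq0$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\rho\alpha$, whose integers we mark with primes. All $b$-defects of $\alpha$ have length one, and there are $P-d_b$ plain $b$-gaps. So $(\ast)$ gives
\[
P'=P,\qquad d_b'=0,\qquad k'=k-d_b,\qquad \ell'=\ell+P-2d_b .
\]
If $d_a=0$, then $\rho\alpha$ has no $a$-defects by Lemma~\ref{lem:isolated}. If $d_a>0$, then $d_b=0$, and the same lemma shows that the $a$-defects of $\rho\alpha$ are exactly the $d_a$ isolated letters of $\alpha$. In both cases $\rho\alpha$ is stable, $d_a'=d_a$, and $K'=k-d_b-d_a=K$. Lemma~\ref{lem:length} now gives
\[
Q'-Q=(\ell'-\ell)-2(d'-d)=P .
\]
Finally, $\lambda\rho\alpha$ has no defects, so $K=K(\lambda\rho\alpha)=k(\lambda\rho\alpha)\geq0$.
\end{proof}

This is enough for the first step.

\finitecover*

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
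Let $\mu_a$ and $\mu_b$ be the total lengths of the $a$-defects and of the $b$-defects of $\alpha$, and put $\mu=\mu_a+\mu_b\leq\ell(\alpha)$. We show by induction on $\mu$ that $\max(1,\mu)$ trees suffice.

Suppose first that $\alpha$ is stable, as is always the case when $\mu\leq1$. If $\alpha$ is strictly stable, there is nothing to prove. Otherwise we may assume by symmetry that $P=0$, and then $Q\geq1$ by Lemma~\ref{lem:length}. By $(\ast)$ we have $\rho\alpha=\alpha$, so $M\alpha=\{\alpha\}\cup M\lambda\alpha$. The curve $\lambda\alpha$ is strictly stable by Lemma~\ref{lem:linear}.

Suppose now that $\alpha$ is not stable, so that $\mu\geq2$. Let $s_a\leq d_a$ and $s_b\leq d_b$ count its isolated letters $a^{\pm1}$ and $b^{\pm1}$. By $(\ast)$, Lemma~\ref{lem:isolated} and symmetry,
\[
\mu(\rho\alpha)\leq\mu_b-d_b+s_a,\qquad \mu(\lambda\alpha)\leq\mu_a-d_a+s_b .
\]
The first bound is less than $\mu$ unless $d_b=0$ and $s_a=\mu_a$, which would make $\alpha$ stable. Likewise the second is less than $\mu$. The two bounds add up to at most $\mu$. Hence
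\[
\max(1,\mu(\rho\alpha))+\max(1,\mu(\lambda\alpha))\leq\mu,
\]
and we conclude by applying the induction hypothesis in $M\alpha=\{\alpha\}\cup M\rho\alpha\cup M\lambda\alpha$.
\end{proof}

We turn to the overlaps between trees. Put $h=P+Q$. By Lemma~\ref{lem:linear}, each of $\lambda$ and $\rho$ sends a strictly stable curve to a strictly stable curve with larger $h$. In particular, a strictly stable root is the only curve of its tree at which $h$ is least.

\begin{lemma}\label{lem:pingpong}
Two trees with strictly stable roots are nested or disjoint. If $\beta$ is strictly stable, distinct words $f$ in $\lambda,\rho$ give distinct curves $f\beta$.
\end{lemma}

\begin{proof}
Suppose that $f\beta=g\beta'$, where $\beta,\beta'$ are strictly stable and the word $f$ is no longer than the word $g$. The image of a strictly stable curve has $P>Q$ under $\lambda$, and $P<Q$ under $\rho$. So if $f$ is not empty, $f$ and $g$ have the same leftmost letter, which we cancel. Repeating this gives $g=fu$ as words and $\beta=u\beta'$, so that $M\beta\subseteq M\beta'$. If $\beta=\beta'$, then $u$ is empty, because each twist increases $h$.
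\end{proof}

\begin{lemma}\label{lem:factor}
We have $\SL_2(\ZZ)=\langle\sigma\rangle M\cup\langle\sigma\rangle M\sigma$.
\end{lemma}

\begin{proof}
Matrix multiplication gives
\begin{equation}\label{eq:relations}
\sigma^2=-I,\qquad\lambda\sigma\rho=\rho\sigma\lambda=\sigma,\qquad
\lambda\sigma\lambda=\rho,\qquad\rho\sigma\rho=-\lambda .
\end{equation}
Thus $\lambda^{-1}=-\sigma\rho\sigma$ and $\rho^{-1}=-\sigma\lambda\sigma$, so every element is, up to sign, a product of factors $\lambda,\rho,\sigma$. By \eqref{eq:relations}, a shortest such product can contain $\sigma$ only as its first or last factor.
\end{proof}

The map $\sigma$ permutes the four letters, so it preserves $\ell$. It exchanges $a$-gaps with $b$-gaps and respects U-turns, so it preserves $h$. The central involution $\sigma^2$ reverses the sign of every letter. It therefore preserves $k$ and the kind and length of every gap, and hence $P,Q,K,d_a,d_b$ and strict stability. We can now carry out the second step.

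\forest*

\begin{proof}[Proof of Proposition~\ref{prop:forest}]
Take the roots that Proposition~\ref{prop:cover} provides for $\gamma$ and for $\sigma\gamma$, together with their images under $\sigma^2$. These are at most $4\ell(\gamma)$ curves. Let $\mathcal R$ consist of those whose trees are maximal under inclusion in this family. Then $\mathcal R$ is non-empty and $\sigma^2$-invariant, and its trees are pairwise disjoint by Lemma~\ref{lem:pingpong}.

Since $\sigma^2X=X$, the set $X\cup\sigma X$ is $\sigma$-invariant. It contains all but finitely many curves of $M\gamma\cup M\sigma\gamma$. By Lemma~\ref{lem:factor}, it contains all but finitely many curves of the orbit.

It remains to see that $X\cap\sigma X$ is finite, and we show that it lies in $\mathcal R$. Suppose that $\alpha\in X\cap\sigma X$ is not in $\mathcal R$. Then $\alpha=\rho\beta$ or $\alpha=\lambda\beta$ for some $\beta\in X$. Also $\sigma\alpha\in\sigma^2X=X$, so both $\beta$ and $\sigma\alpha$ are strictly stable. If $\alpha=\rho\beta$, the relation $\lambda\sigma\rho=\sigma$ gives the contradiction
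\[
h(\beta)<h(\alpha)=h(\sigma\alpha)<h(\lambda\sigma\alpha)=h(\sigma\beta)=h(\beta).
\]
If $\alpha=\lambda\beta$, use $\rho\sigma\lambda=\sigma$ in the same way.
\end{proof}

\section{Counting}\label{sec:counting}

We count in one tree first, and then add up over the trees.

\onetree*

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
By symmetry we may assume $d_b=0$, so that $D=P$. To a word $f$ in $\lambda,\rho$ attach the row vector $(x,y)=(1,1)f$. Appending $\lambda$ or $\rho$ on the right of $f$ replaces $(x,y)$ by $(x,x+y)$ or $(x+y,y)$ respectively. By the subtractive Euclidean algorithm, $f\mapsto(x,y)$ is a bijection from words to coprime pairs of positive integers. The powers of $\rho$, including the empty word, correspond to the pairs with $y=1$. By Lemma~\ref{lem:pingpong}, the coprime pairs thus parametrize $M\beta$ bijectively.

By Lemma~\ref{lem:linear}, the twists act on the column vector $\binom PQ$ through their matrices, so $h(f\beta)=Px+Qy$. They leave $K$ unchanged, and $f\beta$ has $d$ defects if $f$ is a power of $\rho$ and none otherwise. Lemma~\ref{lem:length} gives
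\[
\ell(f\beta)=Px+Qy+4K+2d\,[y=1].
\]
Without the last term, the number of curves of length $L$ would be $\varphi_{P,Q}(L-4K)$. That term affects only the curves $\rho^j\beta$, for $j\geq0$, which have length $\ell(\beta)+jP$ rather than $\ell(\beta)-2d+jP$. For $L\geq\ell(\beta)$, the resulting correction is exactly $C_\beta(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mathcal R$ from Proposition~\ref{prop:forest}. Let $L_0$ exceed the lengths of the curves in $\mathcal R$ and of the finitely many exceptions in that proposition. Since $\sigma$ preserves length, Theorem~\ref{thm:tree} gives, for $L\geq L_0$,
\[
\#\{\alpha\in\Mod(T)\cdot\gamma\mid\ell(\alpha)=L\}
=2\sum_{\beta\in\mathcal R}\Bigl(\varphi_{P(\beta),Q(\beta)}\bigl(L-4K(\beta)\bigr)+C_\beta(L)\Bigr).
\]
If $m=2$, let $\beta_1,\dots,\beta_N$ list all of $\mathcal R$. If $m=4$, the involution $\sigma^2$ does not fix $\gamma$. Being central, it fixes no curve of the orbit, so it splits $\mathcal R$ into pairs with equal summands. In this case let $\beta_1,\dots,\beta_N$ list one curve from each pair.

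The formula follows, with $(P_i,Q_i,K_i)$ the integers of $\beta_i$ and $C=\sum_iC_{\beta_i}$. We have $1\leq N\leq4\ell(\gamma)$. Strict stability gives $P_i,Q_i\geq1$, and Lemma~\ref{lem:linear} gives $K_i\geq0$. Each $C_{\beta_i}$ takes values in $\{-1,0,1\}$ and has period dividing $P_i$ or $Q_i$, which proves the claims about $C$.
\end{proof}

\begin{example}
The curve $\gamma=aaabbb$ is strictly stable and is fixed by $\sigma^2$, so $m=2$. The curve $\sigma\gamma=aaaBBB$ is not stable, and neither are $\rho\sigma\gamma=ababaBB$ and $\lambda\sigma\gamma=aaBABAB$. The recursion of Proposition~\ref{prop:cover} stops after one more twist, and we obtain five roots.
\begin{center}
\begin{tabular}{llccc}
\toprule
root & word & $(P,Q,K)$ & $d$ & $\ell$\\
\midrule
$\gamma$ & $aaabbb$ & $(3,3,0)$ & $0$ & $6$\\
$\rho^2\sigma\gamma$ & $abbabbaB$ & $(3,3,0)$ & $1$ & $8$\\
$\lambda^2\sigma\gamma$ & $aBAABAAB$ & $(3,3,0)$ & $1$ & $8$\\
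$\lambda\rho\sigma\gamma$ & $abaabaBAB$ & $(3,2,1)$ & $0$ & $9$\\
$\rho\lambda\sigma\gamma$ & $abaBABBAB$ & $(2,3,1)$ & $0$ & $9$\\
\bottomrule
\end{tabular}
\end{center}
These curves are distinct, and those with equal $K$ have equal $h$, so no tree contains another. For $L\geq10$, the number of curves of length $L$ in the orbit is therefore
\[
6\varphi_{3,3}(L)+4\varphi_{2,3}(L-4)+4\,[L\equiv2\bmod3]-4\,[L\equiv0\bmod3],
\]
in agreement with \cite[Table~2]{BFL}.
\end{example}

\begin{remark}
The threshold is explicit too. By the induction in Proposition~\ref{prop:cover}, its roots and its finite set are reached from $\alpha$ in at most $\max(1,\mu)\leq\ell(\alpha)$ twists. A twist at most doubles the length, so one can take $L_0=1+2^{\ell(\gamma)}\ell(\gamma)$. Compare \cite[Lemma~3.3]{BFL}, where the same doubling argument is used.
\end{remark}

\end{document}
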